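# Price Regulation under Incomplete Information: The Near-Optimality of Surplus Floors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the regulation, without transfers, of a monopolist that serves markets linked by demand spillovers and privately knows its cost in each. A floor on consumer surplus is optimal among all mechanisms up to a factor $1+O(\varepsilon^2)$ in welfare loss, where $\varepsilon$ measures the largest cost shock relative to total market size. The exponent is sharp, and demand may be nonlinear. In the linear network model with $n$ markets and independent costs, the floor is within $O(1)$ of complete-information welfare and within $O(1/n)$ of the best mechanism, whereas every convex price regulation loses an amount of order $n$. Enforcing the floor there requires no knowledge of the network. A similar rule is nearly optimal for competing firms.

## 1 Introduction

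A software vendor, a payment network or a patent licensor sells in many markets, and its sales in one raise demand in others. Regulators restrict the prices of such firms. They can rarely pay subsidies, and they know much less than the firm does.

Li and Zhou (2026) analyze price regulation in a network of markets under complete information. They find that price ceilings, limits on price differences and average-price caps are generically inefficient, and that at a given spillover intensity, tuning these rules to be efficient requires the network, the consumers' values and the firm's costs. They leave two problems open: regulation under incomplete information, and regulation under competition.

This paper takes up both. We ask what the best regulation is when the firm privately knows its $n$ marginal costs and the regulator may use any mechanism without transfers, including menus and lotteries. This is a multidimensional delegation problem, and exact solutions are known only in special cases.

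Our main result is that one constraint is almost exactly optimal. A *surplus floor* lets the firm charge any prices that leave consumers a specified total surplus. Measure a mechanism by its expected welfare loss relative to complete information. Theorem 1 shows that the loss of a suitable floor is at most $1+C\varepsilon^2$ times that of the best mechanism. The constant $C$ does not depend on the number of markets or on the prior. The parameter $\varepsilon$ is small when there are many markets with weakly dependent costs, and also when there are few markets and costs are nearly known. Conversely, every nearly optimal mechanism chooses nearly the same quantities as the floor.

We then specialize to the network model of Li and Zhou. For every log-concave prior, including priors with large common shocks, the floor's loss is within a constant factor of the optimum. With many independent costs, we obtain the limiting optimal loss in closed form and show that it stays bounded as the network grows. By contrast, every closed convex price set, which is the whole class that Li and Zhou consider, loses an amount proportional to $n$ (Theorem 2). The floor's loss remains bounded when values and links are also unknown and independently drawn.

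Finally, we allow several firms, each with private costs. A rule that holds each firm to one constraint, on the surplus it leaves to consumers and rivals, is again within $O(1/n)$ of the best mechanism (Theorem 3).

**Related literature.** Monopoly pricing in networks originates with Candogan, Bimpikis and Ozdaglar (2012) and Bloch and Quérou (2013). Chen, Zenou and Zhou (2018) add competition. Galeotti et al. (2024) design small taxes and subsidies from noisy estimates of demand.

Baron and Myerson (1982) solve the single-product regulation problem with transfers, Amador and Bagwell (2022) study it without transfers, and Guo and Shmaya (2025) study it without a prior. Armstrong and Vickers (2000) pose the multiproduct problem without transfers and show that some pricing discretion is always desirable under cost uncertainty. The surplus floor itself is classical. That it yields efficient relative prices and improves on a fixed price is a basic insight of price-cap theory (Vogelsang and Finsinger, 1979; Armstrong and Sappington, 2007). Treating consumer surplus as a function of quantities follows Armstrong and Vickers (2018). What is new here, to our knowledge, is that no other mechanism does appreciably better.

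Frankel (2016) and Kleiner (2026) study multidimensional delegation and are discussed in Section 3.4. Jackson and Sonnenschein (2007) show that linking many decisions makes the loss per decision vanish. Balseiro, Gurkan and Sun (2019) and Blanchard and Jaillet (2024) find the order of this loss in repeated allocation problems. We compare a simple rule with the optimal mechanism and show that the ratio of their losses tends to one. The closest result in that spirit is by Frick, Iijima and Ishii (2024), who show that pure bundling attains the optimal convergence rate for a seller with precise information. Their model has transfers and their method is different.

Section 2 sets out the model, Section 3 presents the main theorem, Section 4 treats networks and competition, and Section 5 concludes. Proofs are in the Appendix.

## 2 Model

A monopolist serves markets $i=1,\dots,n$. The consumer in market $i$ chooses $x_i$ to maximize $u_i(x)-p_ix_i$, where $u_i$ is concave in $x_i$. We describe the firm's decision by a quantity vector $x\in X$, with $X=\mathbb R^n$ or $X=\mathbb R^n_+$, sold at the prices $P_i(x)=\partial u_i/\partial x_i$. Revenue, consumer surplus and profit are

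$$R(x)=x\cdot P(x),\qquad V(x)=\sum_i u_i(x)-R(x),\qquad \Pi(x,c)=R(x)-c\cdot x .$$

Only the firm knows the cost vector $c$. The regulator maximizes the expectation of $W=\Pi+\alpha V$, where $\alpha>0$. Throughout, $|\cdot|$ is the Euclidean norm.

**Assumption 1.** $R$ and $V$ are continuously differentiable and vanish at $0$. There are positive constants $t_0<\alpha<t_1$ and $m_0,m_1,\beta_0,\beta_1$ such that:

(i) for each $t\in[t_0,t_1]$, $R+tV$ is $m_0$-strongly concave and its gradient is $m_1$-Lipschitz;

(ii) $x\cdot\nabla V(x)\ge\beta_0|x|^2$ and $|\nabla V(x)|\le\beta_1|x|$ for all $x\in X$.

We write $C$ for a positive constant that depends only on the constants in Assumption 1 and may change from line to line. We write $y\asymp z$ if $y/C\le z\le Cy$.

**Example 1 (linear network model).** As in Li and Zhou, let $X=\mathbb R^n$ and

$$u_i=a_ix_i-\tfrac12x_i^2+\delta x_i\textstyle\sum_jg_{ij}x_j,$$

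where $G=(g_{ij})$ is symmetric and nonnegative with zero diagonal, $\delta\ge0$, and $\delta\lambda_1(G)\le\rho<1$. Put $M=I-\delta G$ and $\theta=a-c$. Then

$$P(x)=a-Mx,\qquad \Pi=\theta\cdot x-x^TMx,\qquad V=\tfrac12|x|^2,$$

and $2(1-\rho)I\preceq 2M\preceq4I$. Assumption 1 holds for every $\alpha\in(0,2-2\rho)$, with constants that depend only on $\alpha$ and $\rho$. With $\rho=\delta\lambda_1(G)$, this range contains every positive weight associated with an efficient price in their paper.

**Example 2 (nonlinear demand).** Let $X=\mathbb R^n_+$ and $u_i=v_i(x_i)+x_i\phi_i(x_{-i})$, with $v_i(0)=0$ and $\beta_0\le-v_i''\le\beta_1$. Then $\partial V/\partial x_i=-x_iv_i''(x_i)$. So (ii) holds for arbitrary spillovers $\phi_i$, whether directed, negative or nonlinear. Condition (i) is the usual second-order condition, imposed uniformly.

For $t\in[t_0,t_1]$, let $x_t(c)$ maximize $\Pi+tV$ and let $S_t(c)$ be the maximum. The complete-information optimum is $x^*=x_\alpha$.

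**Assumption 2.** The cost vector has a density on an open convex set $\Omega$, and $x^*(c)\ne0$ almost surely. There is $\mathcal P<\infty$ such that every locally Lipschitz $f$ on $\Omega$ with $\mathbb E|\nabla f|^2<\infty$ satisfies

$$\operatorname{Var}f\le\mathcal P\,\mathbb E|\nabla f|^2. \tag{1}$$

Inequality (1) is the Poincaré inequality. For Gaussian costs, $\mathcal P$ is the largest eigenvalue of the covariance matrix. For independent costs, $\mathcal P$ is the largest of the constants of the coordinates, so it does not grow with $n$ (Bakry, Gentil and Ledoux, 2014). Every log-concave prior satisfies (1) with $\mathcal P\le C_0(\mathbb E|c-\mathbb Ec|)^2$, where $C_0$ is universal (Kannan, Lovász and Simonovits, 1995; Bobkov, 1999).

The regulator commits to a *mechanism* $\Gamma$. It assigns to each report in $\Omega$ a lottery over $X$ with finite second moments, and truthful reporting must be optimal. By the revelation principle, this covers all regulations without transfers. The loss of $\Gamma$ and the optimal loss are

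$$L(\Gamma)=\mathbb E[S_\alpha(c)-W(x,c)],\qquad L^*=\inf_\Gamma L(\Gamma).$$

Define the quantity index $Q(x)=\sqrt{2V(x)}$, which equals $|x|$ in Example 1. Write $Q_t=Q(x_t)$ and $Q^*=Q(x^*)$, and set

$$q=\mathbb EQ^*,\qquad\sigma^2=\operatorname{Var}Q^*,\qquad\varepsilon^2=\mathcal P/q^2 .$$

The Appendix shows that $\sigma^2\le C\mathcal P$. If costs are independent with bounded $\mathcal P$ and $q^2$ grows in proportion to $n$, then $\varepsilon^2=O(1/n)$.

## 3 The Near-Optimality of Surplus Floors

The *surplus floor* at level $r>0$ lets the firm choose any $x$ with $V(x)\ge r^2/2$. Let $x^r(c)$ be the firm's choice, with ties broken in any measurable way, and let $L(r)$ be the resulting loss.

### 3.1 Choosing the floor

A binding floor makes the firm act as if it attached some weight to consumer surplus. Lemma A.1 shows that $Q_t$ is continuous and strictly increasing in $t$. Define the *shadow weight* $t_r(c)$ as the solution of $Q_t(c)=r$ in $[t_0,t_1]$. If there is no solution, set $t_r=t_0$ when $Q_{t_0}>r$ and $t_r=t_1$ when $Q_{t_1}<r$.

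The regulator would like the shadow weight to equal $\alpha$ for every type. We choose the floor so that its harmonic mean does:

$$\mathbb E[1/t_{\hat r}(c)]=1/\alpha. \tag{2}$$

**Lemma 1.** *Equation (2) has a solution. Every solution $\hat r$ satisfies $\mathbb E(Q^*-\hat r)^2\le C\sigma^2$ and $L(\hat r)\le C\sigma^2$.*

### 3.2 Comparison with all mechanisms

**Lemma 2.** *Every mechanism $\Gamma$, with random allocation $x$, satisfies*

$$L(\Gamma)\ \ge\ L(\hat r)+\tfrac1C\,\mathbb E|x-x^{\hat r}|^2-C\varepsilon^2\sigma^2 .$$

**Lemma 3.** $L^*\ge\sigma^2/\big(C(1+\varepsilon^2)\big)$.

**Theorem 1.** *Under Assumptions 1 and 2, for every $n$ and every value of $\varepsilon$:*

*(i) $L(\hat r)\le(1+C\varepsilon^2)\,L^*$;*

*(ii) $L(\hat r)\le C\mathcal P$ and $L(\hat r)-L^*\le C\varepsilon^2\mathcal P$;*

*(iii) every mechanism $\Gamma$ satisfies $\mathbb E|x-x^{\hat r}|^2\le C\big(L(\Gamma)-L^*+\varepsilon^2\sigma^2\big)$.*

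The intuition comes from two descriptions of one function. Let $U(c)$ be the firm's profit under a mechanism, and consider $S_\alpha-U$. Without transfers, it equals $\alpha V$ plus the welfare loss. By the envelope theorem, its gradient is the allocation error. If errors are small, (1) forces the function to be nearly constant. Hence *any good mechanism gives consumers nearly the same surplus in every state*. Once consumer surplus is fixed, the regulator and the firm want the same thing, and the firm can be left to choose.

A more elaborate mechanism can still gain by shifting profit toward types whose shadow weight exceeds $\alpha$. Condition (2) makes a common shift worthless. Any other shift requires distorting quantities, at a quadratic cost. This is why the remaining gain is of second order in $\varepsilon$.

**Proposition 1.** *The exponent in Theorem 1(i) is sharp. For each $\alpha\in(0,2)$ there are two-market instances of Example 1, with independent uniform costs and $\varepsilon\to0$, in which $\inf_rL(r)\ge(1+\varepsilon^2/C)L^*$.*

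### 3.3 Remarks and discussion

**Participation.** Suppose the firm may shut down, and stays when indifferent. Theorem 1 continues to hold if $\Pi(x_{t_1}(c),c)\ge0$ almost surely (Appendix A.5). In Example 1, $\Pi(x_t,c)=x_t^T(M-tI)x_t$. So for $\alpha<1-\rho$ the condition holds with $t_1=1-\rho$.

**Choosing the level.** Equation (2) can be read backwards. Any $r$ defines a weight $\alpha(r)=1/\mathbb E[1/t_r]$, and Theorem 1 applies to that weight whenever it lies in $(t_0,t_1)$. A regulator who sets a floor in this range without knowing the prior is therefore nearly optimal for some division of surplus. The prior is needed only to select the division.

**The role of (1).** Some connectedness of the prior is necessary. When $\alpha$ is small, two well-separated cost types can each be given their complete-information allocation, which no floor achieves.

### 3.4 Relationship to Frankel (2016) and Kleiner (2026)

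Frankel shows that delegating a half-space is optimal with independent normal states, quadratic losses and a constant bias. For other distributions he shows that its loss per decision vanishes. In regulation the bias varies with the state, because the regulator wants output to respond more to costs than the firm does. Theorem 2 below shows that half-spaces then lose a fixed amount per market.

Kleiner works with indirect utilities, following Rochet (1987), and uses duality to give necessary and sufficient conditions for a given mechanism to be optimal. He also shows that optimal mechanisms can be nonconvex or random. We use indirect utilities too, together with type-dependent welfare weights in the manner of Myerson (1984). We build an explicit approximate dual solution from the shadow weight and control its error by (1). This identifies one rule for the whole class of demands and priors, and bounds what more complex mechanisms can add.

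## 4 Networks and Competition

Sections 4.1 and 4.2 concern Example 1. Let $\mu=\mathbb E\theta$, $\Sigma=\operatorname{Cov}(c)$ and $A=2M-\alpha I$, so that $x^*=A^{-1}\theta$. This is a multiple of the Katz–Bonacich centrality with weights $\theta$ and decay $2\delta/(2-\alpha)$.

### 4.1 Large networks

**Corollary 1.** *(i) If the prior is log-concave, then $L(\hat r)\le CL^*$.*

*(ii) Suppose costs are independent, each with Poincaré constant at most $s^2$, and $\mu_i\ge\underline\theta>0$ for all $i$. Then expected complete-information welfare is at least $n\underline\theta^2/8$, while*

$$L(\hat r)\le Cs^2,\qquad L(\hat r)-L^*\le\frac{Cs^4}{\underline\theta^2\,n}.$$

The next result gives the value of the optimal mechanism. It also shows that the floor can simply be set at the expected complete-information consumer surplus.

**Proposition 2.** *Let $V^*=V(x^*)$ and $r_0=\sqrt{2\mathbb EV^*}$. Both $L^*$ and $L(r_0)$ are within $C\varepsilon\mathcal P$ of*

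$$\frac{\operatorname{Var}V^*}{2\,\mathbb E[x^{*T}A^{-1}x^*]}.$$

In the setting of Corollary 1(ii) the error is $O(n^{-1/2})$. We now compare this with the usual instruments. The best fixed price has loss $L^{\rm fix}=\frac12\operatorname{tr}(A^{-1}\Sigma)$.

**Theorem 2.** *If the firm chooses its prices from any nonempty closed convex set, the loss is at least*

$$\frac{\alpha^2}{16}L^{\rm fix}\ \ge\ \frac{\alpha^2}{128}\operatorname{tr}\Sigma .$$

When cost variances are bounded below, this is of order $n$, even for a set tailored to the network and the prior. A convex constraint can only dampen the firm's response to costs, whereas efficiency requires amplifying it. The floor can amplify it because the set it *forbids* is convex.

### 4.2 Unknown networks

In Example 1 the floor reads $\sum_ix_i^2\ge r^2$, so it can be enforced from sales data alone. If $a>c$, the firm chooses $x=(2M-tI)^{-1}\theta\ge0$, where $t\in[0,2-2\delta\lambda_1)$ is the multiplier on the floor. It charges $p=\frac{a+c}2-\frac t2x$. This is the efficient Katz–Bonacich price of Li and Zhou with parameter $t$, found by the firm and not by the regulator. The next result shows that one level $r$ serves almost equally well across realizations of the network.

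**Proposition 3.** *Suppose the regulator observes none of $a$, $c$ and $G$. Let the margins $\theta_i\in[\underline\theta,\bar\theta]$, with $\underline\theta>0$, and the links $g_{ij}\in[0,\bar g_{ij}]$, $i<j$, be mutually independent. Assume $\delta\sum_j\bar g_{ij}\le\rho$ for all $i$, and $\alpha<2-2\rho$. Then the floor $r=\mathbb E|x^*|$ has expected loss bounded by a constant that depends only on $\alpha,\rho,\underline\theta,\bar\theta$.*

The distributions may be discrete. The proposition thus covers random subgraphs of bounded-degree graphs, as well as dense random graphs with $\delta=\rho/n$.

### 4.3 Competition

Let there be $N$ firms. Firm $f$ sells the block $x_f$ of an unrestricted vector $x$ and earns $\Pi_f=R_f(x)-c_f\cdot x_f$. The functions $R_f$ and $V$ are twice continuously differentiable, and $W=\sum_f\Pi_f+\alpha V$. The vectors $c_f$ are private and independent across firms. Each has a density satisfying (1) on an open convex set $\Omega_f$ of diameter at most $\Delta$. Mechanisms must be Bayesian incentive compatible, and $L^*$ is defined as before.

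For weights $\omega=(\omega_f)$, let $x(\omega,c)$ maximize $\Phi_\omega=\sum_f\omega_f\Pi_f+\alpha V$.

**Assumption 3.** There are $\eta\in(0,1)$ and positive $m_0,m_1,k_0,k_1$ such that, for all $\omega\in[1-\eta,1+\eta]^N$ and $c\in\prod_f\bar\Omega_f$:

(i) $m_0I\preceq-\nabla_x^2\Phi_\omega\preceq m_1I$;

(ii) $k_0\le|\nabla_x\Pi_f|\le k_1$ at $x(\omega,c)$, for every $f$;

(iii) $\Lambda\Delta\le\eta/2$, where $\Lambda=2\sqrt{m_1/m_0}\,/k_0$.

**Theorem 3.** *Under Assumption 3 there are weight functions $\omega_f(c_f)$ with mean one such that, under the rule $\hat x(c)=x(\omega(c),c)$,*

$$\mathbb E\Big[\sum_{g\ne f}\omega_g(c_g)\,\Pi_g+\alpha V\ \Big|\ c_f\Big]\quad\text{does not depend on }c_f \tag{3}$$

*for each $f$. This rule is Bayesian incentive compatible, and its loss $\hat L$ satisfies*

$$\hat L\le\frac{N^2k_1^2\Lambda^2\mathcal P}{2m_0},\qquad \hat L-L^*\le\frac{N\Lambda^2\mathcal P^2}{2m_0}.$$

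The quantity in (3) is a weighted version of the expected externality of d'Aspremont and Gérard-Varet (1979). Their mechanism pays it to the firm, and ours holds it constant. With one firm, (3) says that consumer surplus is constant.

**Example 3.** As in Chen, Zenou and Zhou (2018), let each of $N\ge2$ firms sell a differentiated product in all $n$ markets. For $b\in(0,1)$, prices and surplus are

$$p_f=a-Mx_f-b\sum_{g\ne f}x_g,\qquad V=\tfrac{1-b}2\sum_f|x_f|^2+\tfrac b2\Big|\sum_fx_f\Big|^2 .$$

Suppose $(2-\alpha)(1-b)>2\rho$. Let the firms have the same mean margins, all in $[\underline\theta,\bar\theta]$ with $\underline\theta>0$, and let costs be independent and uniform within $\zeta$ of their means.

Then (i) holds for small $\eta$, uniformly in $n$. At unit weights and mean costs each $|x_f|$ is of order $\sqrt n$, and varying $(\omega,c)$ moves it by $O((\eta+\zeta)\sqrt n)$. Since $\nabla_{x_g}\Pi_f=-bx_f$ for $g\neq f$, (ii) holds for small $\eta$ and $\zeta$ with $k_0,k_1$ of order $\sqrt n$. As $\Delta=2\zeta\sqrt n$, (iii) holds once $\zeta$ is below a threshold independent of $n$. Hence $\hat L=O(1)$ and $\hat L-L^*=O(1/n)$.

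## 5 Conclusion

When a firm's private information is spread over many markets, the best regulation without transfers is essentially a floor on consumer surplus. Convex restrictions on prices lose a fixed amount in every market. The floor loses a bounded amount in total, and in the linear network model it can be enforced without observing the network.

Three questions remain. First, our constants deteriorate as $\alpha$ approaches $2(1-\delta\lambda_1)$, and we do not treat weights so high that a type-by-type break-even constraint binds for typical costs. Second, with large common shocks and a log-concave prior we obtain only a constant-factor guarantee. Third, the rule for competing firms requires known demand and a limited range of costs.

# Appendix

## A Proofs

### A.1 Preliminary estimates

Write $F_t(x)=\Pi(x,c)+tV(x)$ and $\ell(x)=S_\alpha-F_\alpha(x)$. Strong concavity gives

$$F_t(x)\le S_t-\tfrac{m_0}2|x-x_t|^2. \tag{A.1}$$

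It also implies that $x_t$ is $1/m_0$-Lipschitz in $c$ and that $\nabla_cS_t=-x_t$. Since $X$ is a convex cone, the first-order condition is

$$x_t\cdot\nabla F_t(x_t)=0,\qquad y\cdot\nabla F_t(x_t)\le0\quad\text{for all }y\in X. \tag{A.2}$$

Integrating Assumption 1(ii) along rays gives $\beta_0|x|^2\le Q(x)^2\le\beta_1|x|^2$. Hence $|\nabla Q|\le\beta_1/\sqrt{\beta_0}$ away from the origin, and $Q$ is $C$-Lipschitz. So $Q^*$ is $C$-Lipschitz in $c$, and (1) gives $\sigma^2\le C\mathcal P$. For any $C$-Lipschitz $f$, applying (1) to $f^2$ gives

$$\mathbb Ef^4\le(\mathbb Ef^2)^2+C\mathcal P\,\mathbb Ef^2. \tag{A.3}$$

The firm's problem under a floor has a solution, because $\Pi\le F_{t_0}\to-\infty$ as $|x|\to\infty$. In any mechanism, the firm's payoff $U(c)$ is a maximum of affine functions. It is therefore locally Lipschitz on $\Omega$, with $\nabla U=-\mathbb E[x\mid c]$ almost everywhere.

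Given $r>0$, put

$$Z=Q^*-r,\qquad w=1-\alpha/t_r,\qquad B=\{c:t_r(c)\in\{t_0,t_1\}\}.$$

**Lemma A.1.** *Suppose $x^*(c)\ne0$.*

*(a) For $t_0\le s<t\le t_1$, $\ Q_t-Q_s\asymp(t-s)Q_s\asymp(t-s)Q_t$ and $|x_t-x_s|\le C(Q_t-Q_s)$.*

*(b) $\ell(x^r)\le CZ^2$.*

*(c) $w$ and $Z$ have opposite signs, and $|w|\asymp|t_r-\alpha|\asymp\min\{|Z|/r,1\}$. On $B$, $|Z|\ge r/C$. Also $|x_{t_r}-x^*|\le C|Z|$.*

*(d) Off $B$, $x^r=x_{t_r}$.*

*Proof.* (a) Strong concavity and (A.2) give $m_0|x_t-x_s|^2\le(t-s)(x_t-x_s)\cdot\nabla V(x_s)$. Therefore $|x_t-x_s|\le C(t-s)Q_s$. It follows that $|Q_t-Q_s|\le C(t-s)Q_s$ and $Q_t\le CQ_s$.

In the other direction, (A.2) gives

$$(t-s)\beta_0|x_s|^2\le x_s\cdot\nabla F_t(x_s)\le x_s\cdot[\nabla F_t(x_s)-\nabla F_t(x_t)]\le m_1|x_s||x_t-x_s| .$$

Adding (A.1) for $(t,x_s)$ and for $(s,x_t)$ gives $(t-s)(V(x_t)-V(x_s))\ge m_0|x_t-x_s|^2$. Together these yield $Q_t^2-Q_s^2\ge(t-s)Q_s^2/C$. In particular $Q_s\le Q_t\le CQ_s$, so every $Q_t$ is comparable to $Q^*>0$. Dividing by $Q_t+Q_s$ proves (a).

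(b) For $s>0$, Assumption 1(ii) gives $\frac{d}{ds}Q(sx^*)\ge\beta_0|x^*|/\sqrt{\beta_1}$. So there is $s>0$ with $Q(sx^*)=r$ and $|s-1||x^*|\le C|Z|$. By (A.2) and the Lipschitz gradient,

$$\ell(sx^*)\le\tfrac{m_1}2(s-1)^2|x^*|^2. \tag{A.4}$$

The choice $x^r$ gives at least as much profit and at least as much consumer surplus as $sx^*$. Hence $\ell(x^r)\le\ell(sx^*)\le CZ^2$.

(c) By definition, $Q_{t_r}$ lies weakly between $Q^*$ and $r$, and equals $r$ off $B$. This gives the sign claim and, with (a), the last claim.

If $t_r<\alpha$, then $Z\ge Q^*-Q_{t_r}\ge(\alpha-t_r)r/C$. If $t_r>\alpha$, then $-Z/r\ge1-Q^*/Q_{t_r}\ge(t_r-\alpha)/C$. So $|t_r-\alpha|\le C\min\{|Z|/r,1\}$.

Off $B$, (a) also gives $|Z|\le C|t_r-\alpha|r$. On $B$ we have $|t_r-\alpha|\ge1/C$, and hence $|Z|\ge r/C$. Finally, $w=(t_r-\alpha)/t_r$.

(d) Let $t=t_r$, so that $V(x_t)=r^2/2$. If $V(x)\ge r^2/2$, then (A.1) gives $\Pi(x,c)\le\Pi(x_t,c)-\frac{m_0}2|x-x_t|^2$. ∎

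### A.2 Proof of Lemma 1

The shadow weight is continuous in $r$. Almost surely it equals $t_0$ for small $r$ and $t_1$ for large $r$. By bounded convergence, $\mathbb Ew$ is continuous in $r$ and changes sign, so (2) has a solution.

Fix a solution $r$ and let $d=|\mathbb EZ|$. We show that $d\le C\sigma$, and may assume $d>3\sigma$. Put $\varphi=\min\{d/r,1\}$.

By Chebyshev's inequality, $|Z-\mathbb EZ|\le d/2$ with probability at least $1/2$. On this event $Z$ has the sign of $\mathbb EZ$, and $|w|\ge\varphi/C$ by Lemma A.1(c). Wherever $Z$ has the other sign, $|Z-\mathbb EZ|=|Z|+d$, so

$$|w|\le C\varphi\max\{1,|Z|/d\}\le C\varphi\,(Z-\mathbb EZ)^2/d^2 .$$

Since $\mathbb Ew=0$, the two signs contribute equally. Thus $\varphi/C\le C\varphi\sigma^2/d^2$, which gives $d\le C\sigma$. Hence $\mathbb EZ^2=\sigma^2+d^2\le C\sigma^2$, and Lemma A.1(b) bounds $L(\hat r)$. ∎

### A.3 Proof of Lemma 2

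Let $r=\hat r$ and $t=t_r(c)$, and assume $L(\Gamma)<\infty$. By Lemma 1, $|r-q|\le C\sigma\le C\varepsilon q$. Choose $\varepsilon_0=1/C$ so that $\varepsilon\le\varepsilon_0$ implies $|r-q|\le q/2$ and $\sigma\le q/2$.

If $\varepsilon>\varepsilon_0$, then (A.1) gives $\frac{m_0}4\mathbb E|x-x^r|^2\le L(\Gamma)+L(r)$. The lemma follows because $L(r)\le C\sigma^2\le C\varepsilon^2\sigma^2$. From now on let $\varepsilon\le\varepsilon_0$.

*Step 1: a comparison payoff.* Define

$$\tilde U(c)=\min_{s\in[t_0,t_1]}\{S_s(c)-sr^2/2\}.$$

The derivative of the minimand in $s$ is $(Q_s^2-r^2)/2$, so the minimum is attained at $s=t$. The minimands are locally Lipschitz in $c$, uniformly in $s$, and hence so is $\tilde U$. Wherever $\tilde U$ is differentiable it touches a differentiable minimand from below, so $\nabla\tilde U=-x_t$.

Put $\tilde\ell=S_\alpha-\alpha r^2/2-\tilde U$. Taking $s=\alpha$ shows that $\tilde\ell\ge0$. Off $B$, Lemma A.1(d) gives $\tilde U=\Pi(x^r,c)$ and $V(x^r)=r^2/2$, so $\tilde\ell=\ell(x^r)$. By Lemma A.1(b),

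$$\mathbb E\tilde\ell\ge L(r)-C\,\mathbb E[Z^2\mathbf 1_B]. \tag{A.5}$$

*Step 2: the dual bound.* Let $h=U-\tilde U$ and $D(c)=\mathbb E[|x-x_t|^2\mid c]$. Then $|\nabla h|^2\le D$ almost everywhere. Also $\mathbb ED<\infty$, by (A.1) and Lemma A.1(c).

We have the identity $W=w\Pi+(\alpha/t)F_t$. Using (A.1) and $S_t=\tilde U+tr^2/2$,

$$\mathbb E[W\mid c]\le wU+\frac\alpha t\Big(S_t-\frac{m_0}2D\Big)=\tilde U+\frac{\alpha r^2}2+wh-\frac{\alpha m_0}{2t}D .$$

With $\kappa=\alpha m_0/(4t_1)$, this gives

$$L(\Gamma)\ge\mathbb E\tilde\ell-\mathbb E[wh]+2\kappa\,\mathbb ED .$$

By (2), $\mathbb Ew=0$, so $\mathbb E[wh]$ is a covariance. Cauchy–Schwarz and (1) give

$$\mathbb E[wh]\le\sqrt{\mathbb Ew^2\cdot\mathcal P\,\mathbb ED}\le\kappa\,\mathbb ED+\frac{\mathcal P\,\mathbb Ew^2}{4\kappa}.$$

Lemma A.1(c) and Lemma 1 give $\mathcal P\,\mathbb Ew^2\le C\mathcal P\sigma^2/r^2\le C\varepsilon^2\sigma^2$. Therefore

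$$L(\Gamma)\ge\mathbb E\tilde\ell+\kappa\,\mathbb ED-C\varepsilon^2\sigma^2. \tag{A.6}$$

*Step 3: extreme types.* On $B$ we have $|Z|\ge r/C$. By (A.3), Lemma 1 and $\sigma^2\le C\mathcal P$,

$$\mathbb E[Z^2\mathbf 1_B]\le C\,\mathbb EZ^4/r^2\le C\sigma^2\mathcal P/q^2=C\varepsilon^2\sigma^2. \tag{A.7}$$

Off $B$, $x_t=x^r$. On $B$,

$$|x_t-x^r|\le|x_t-x^*|+|x^*-x^r|\le C|Z|,$$

by Lemma A.1(b), (c) and (A.1). Hence $\mathbb ED\ge\frac12\mathbb E|x-x^r|^2-C\varepsilon^2\sigma^2$. Combining this with (A.5)–(A.7) proves the lemma. ∎

### A.4 Proof of Lemma 3

Take a mechanism with finite loss $L$. Let $\bar\ell(c)=\mathbb E[\ell(x)\mid c]$ and $g=S_\alpha-U$. Then

$$g=\tfrac\alpha2\,\mathbb E[Q(x)^2\mid c]+\bar\ell,\qquad|\nabla g|^2\le\mathbb E[|x-x^*|^2\mid c]\le2\bar\ell/m_0 .$$

Put $\psi=\sqrt{2g/\alpha}$. The triangle inequality in $L^2$ and the Lipschitz property of $Q$ give

$$|\psi-Q^*|\le\sqrt{2\bar\ell/\alpha}+\sqrt{\mathbb E[(Q(x)-Q^*)^2\mid c]}\le C\sqrt{\bar\ell}.$$

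Let $T(z)=\max\{z,q/2\}$. The function $T(\psi)$ is locally Lipschitz, and its gradient has norm at most $2|\nabla g|/(\alpha q)$. By (1), $\operatorname{Var}T(\psi)\le C\varepsilon^2L$. Since $T$ is 1-Lipschitz, it follows that

$$\operatorname{Var}T(Q^*)\le C(1+\varepsilon^2)L .$$

Let $k=\mathbb ET(Q^*)$, so that $k\ge q$. If $0\le Q^*<q/2$, then $k-T(Q^*)\ge k/2\ge(k-Q^*)/2$. Thus $|T(Q^*)-k|\ge|Q^*-k|/2$ in all cases, and $\operatorname{Var}T(Q^*)\ge\sigma^2/4$. ∎

### A.5 Proof of Theorem 1

Lemmas 1 and 2 give $L(\hat r)\le C\sigma^2$ and $L(\hat r)-L^*\le C\min\{\varepsilon^2,1\}\sigma^2$. Part (ii) follows from $\sigma^2\le C\mathcal P$. Part (i) follows from Lemma 3 and the inequality $\min\{\varepsilon^2,1\}(1+\varepsilon^2)\le2\varepsilon^2$. Part (iii) follows from Lemma 2 and $L(\hat r)\ge L^*$. ∎

*The option to shut down.* The firm's choice enters the proofs only through Lemma A.1(b) and (d). Suppose $\Pi(x_{t_1},c)\ge0$. The firm then shuts down only if $Q_{t_1}<r$. Such a type lies in $B$, so (d) is unaffected, and it has $Q^*<r\le C|Z|$. Inequality (A.4) with $s=0$ gives $\ell(0)\le CZ^2$, so (b) still holds. Requiring participation of the other mechanisms can only raise $L^*$.

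### A.6 Proof of Proposition 1

Let $G=0$, $\kappa=1-\alpha/2$ and $y=\theta/(2\kappa)$. The loss is $\kappa|x-y|^2$, and the firm chooses the permitted point closest to $\kappa y$.

Let $e=(1,1)/\sqrt2$ and $e'=(1,-1)/\sqrt2$. Take $y=e+s\xi$, where $\xi_1$ and $\xi_2$ are independent and uniform on $(-2,2)$ and $(-1,1)$, and let $s\to0$. Then $\mathcal P\asymp s^2$, $\varepsilon\asymp s$ and $\mathbb E[(\xi\cdot e)(\xi\cdot e')]=1/2$.

A floor yields $x=\max\{r,\kappa|y|\}\,y/|y|$. If $r\ge\kappa\sup|y|$, its loss is at least $\kappa\operatorname{Var}|y|$. Otherwise its loss is bounded away from zero. So for small $s$, every floor loses at least $\kappa\operatorname{Var}|y|$.

Now let $z=ks^2e'$ with $k$ fixed, and put $d=|y-z|$ and $\nu=(y-z)/d$. Permit all $x$ with $|x-\kappa z|\ge\mathbb Ed$. For small $s$ the firm chooses $x=\kappa z+(\mathbb Ed)\nu$, so

$$\mathbb E|y-x|^2=\operatorname{Var}d+2(1-\kappa)ks^2\operatorname{Cov}(d,\nu\cdot e')+(1-\kappa)^2k^2s^4 .$$

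Uniformly in $\xi$,

$$|y|=1+s\,\xi\cdot e+O(s^2),\qquad d=|y|-ks^3\,\xi\cdot e'+O(s^4),\qquad\nu\cdot e'=s\,\xi\cdot e'+O(s^2).$$

Substituting,

$$\mathbb E|y-x|^2=\operatorname{Var}|y|-\kappa ks^4+(1-\kappa)^2k^2s^4+O(s^5).$$

With $k=\kappa/(2(1-\kappa)^2)$, this regulation beats every floor by at least $s^4/C$. Since $L^*\le Cs^2$, the claim follows. ∎

### A.7 Proof of Corollary 1

Since $A\preceq4I$, we have $q\ge\mathbb E|\theta|/4$. For a log-concave prior,

$$\mathcal P\le C_0(\mathbb E|\theta-\mu|)^2\le4C_0(\mathbb E|\theta|)^2 .$$

So $\varepsilon^2\le64C_0$, and Theorem 1(i) gives (i).

In case (ii) we may take $\mathcal P=s^2$, and $q^2\ge n\underline\theta^2/16$. Also $S_\alpha=\frac12\theta^TA^{-1}\theta\ge|\theta|^2/8$. Theorem 1(ii) completes the proof. ∎

### A.8 Proof of Proposition 2

Let $J=x^{*T}A^{-1}x^*$ and $\bar J=\mathbb EJ$. Take $r\in\{\hat r,r_0\}$. Since $r_0^2=q^2+\sigma^2$, both choices satisfy $\mathbb EZ^2\le C\sigma^2$.

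Suppose $\varepsilon>\varepsilon_0$. Then $L^*$ and $L(r_0)$ are at most $C\mathcal P$. So is $\operatorname{Var}V^*/\bar J$, by (1) and $|\nabla V^*|^2\le CJ$. This proves the claim.

Now let $\varepsilon\le\varepsilon_0$, so that $r\asymp q\asymp\sqrt{\bar J}$. The function $Y=\sqrt J-\sqrt{\bar J}$ is $C$-Lipschitz, and $\mathbb EY^2\le2\operatorname{Var}\sqrt J\le C\mathcal P$. Put $\Xi=|Z|+|Y|$. By (A.3), $\mathbb E\Xi^4\le C\mathcal P^2$. We claim that

$$\Big|\ell(x^r)-\frac{(V^*-r^2/2)^2}{2\bar J}\Big|\le C\Big(\frac{\Xi^3}r+\frac{\Xi^4}{r^2}\Big). \tag{A.8}$$

Fix a small constant $\gamma=1/C$, and note that $V^*-r^2/2=Z(2r+Z)/2$. If $\Xi>\gamma r$, both terms on the left are at most $C(Z^2+Z^4/r^2)\le C\Xi^4/r^2$.

If $\Xi\le\gamma r$, then $c\notin B$ and $x^r=x_t$, where $t=t_r$ and $|t-\alpha|\le C\Xi/r$. For $s$ between $\alpha$ and $t$,

$$j(s):=\frac d{ds}V(x_s)=\theta^T(2M-sI)^{-3}\theta=J\,\big(1+O(|s-\alpha|)\big)=\bar J\,\big(1+O(\Xi/r)\big).$$

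Moreover,

$$\frac{r^2}2-V^*=\int_\alpha^tj(s)\,ds,\qquad\ell(x_t)=\int_\alpha^t(s-\alpha)j(s)\,ds .$$

Eliminating $t-\alpha$ shows that the two terms in (A.8) agree up to a factor $1+O(\Xi/r)$. Each is at most $CZ^2$, so (A.8) holds.

Taking expectations,

$$L(r)=\frac{\mathbb E(V^*-r^2/2)^2}{2\bar J}+O(\varepsilon\mathcal P).$$

The numerator equals $\operatorname{Var}V^*$ at $r_0$ and is at least that large at $\hat r$. The result follows from $L(\hat r)-C\varepsilon^2\mathcal P\le L^*\le L(r_0)$. ∎

### A.9 Proof of Theorem 2

Prices are an invertible affine function of quantities, so the firm maximizes $\theta\cdot x-x^TMx$ over a closed convex set. Let $\theta$ and $\theta'$ be independent draws with choices $x$ and $x'$, and put $d=\theta-\theta'$.

Adding the two first-order conditions gives $(x-x')^T2M(x-x')\le d\cdot(x-x')$. By Cauchy–Schwarz, $d\cdot(x-x')\le d^T(2M)^{-1}d$. Let $z=A^{-1}\theta-x$, and define $z'$ likewise. Since $2M\preceq4I$ and $M$ commutes with $A$,

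$$d\cdot(z-z')\ge d^T[A^{-1}-(2M)^{-1}]d=\alpha\,d^TA^{-1}(2M)^{-1}d\ge\tfrac\alpha4\,d^TA^{-1}d .$$

Taking expectations gives $\mathbb E[(\theta-\mu)\cdot z]\ge\frac\alpha2L^{\rm fix}$.

The loss is $L=\frac12\mathbb E[z^TAz]$, so Cauchy–Schwarz bounds the left side by $2\sqrt{L^{\rm fix}L}$. Hence $L\ge\alpha^2L^{\rm fix}/16$. Finally, $A\preceq4I$ gives $L^{\rm fix}\ge\operatorname{tr}\Sigma/8$. ∎

### A.10 Proof of Proposition 3

In this proof $C$ may also depend on $\underline\theta$ and $\bar\theta$. Lemma A.1(b) applies to each realization, so the loss is at most $C\operatorname{Var}|x^*|$.

On the whole box of possible $(\theta,G)$, the absolute row sums of $A^{-1}$ are at most $1/(2-\alpha-2\rho)$. So the entries of $x^*$ and of $v=A^{-1}x^*$ are bounded by $C$. Also $|x^*|\ge\underline\theta\sqrt n/4$. The derivatives

$$\frac{\partial|x^*|}{\partial\theta_i}=\frac{v_i}{|x^*|},\qquad\frac{\partial|x^*|}{\partial g_{ij}}=\frac{2\delta(v_ix^*_j+v_jx^*_i)}{|x^*|}$$

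are therefore bounded by $C/\sqrt n$ and $C\delta/\sqrt n$, respectively.

By the inequality of Efron and Stein (1981), a function of independent variables $\xi_k$ that is $D_k$-Lipschitz in $\xi_k$ has variance at most $\sum_kD_k^2\operatorname{Var}\xi_k$. Hence

$$\operatorname{Var}|x^*|\le\frac Cn\Big(n\bar\theta^2+\sum_{i<j}\delta^2\bar g_{ij}^2\Big)\le C(\bar\theta^2+\rho^2).\qquad∎$$

### A.11 Proof of Theorem 3

*Step 1: existence of the weights.* Let $Y_f=\sum_{g\ne f}\omega_g\Pi_g+\alpha V$, evaluated at $x(\omega,c)$. At that point put

$$H=-\nabla_x^2\Phi_\omega,\qquad v=\nabla_x\Pi_f,\qquad j=v^TH^{-1}v\ge k_0^2/m_1 .$$

The first-order condition gives $\nabla_xY_f=-\omega_fv$. Implicit differentiation then yields

$$\frac{\partial Y_f}{\partial\omega_f}=-\omega_fj<0,\qquad|\nabla_{c_f}Y_f|\le\omega_f^2|H^{-1}v|\le\omega_f^2\sqrt{j/m_0}\le\Lambda\Big|\frac{\partial Y_f}{\partial\omega_f}\Big|. \tag{A.9}$$

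Let $\mathcal K_f$ be the set of $\Lambda$-Lipschitz functions on $\bar\Omega_f$ with mean one. It is convex and compact in the supremum norm. By Assumption 3(iii), its members take values within $\eta/2$ of one.

Fix weight functions in $\mathcal K_g$ for all $g\ne f$. Let $y(s,c_f)$ be the expectation of $Y_f$ over $c_{-f}$ when firm $f$ has weight $s$ and cost $c_f$. By (A.9), $y$ is strictly decreasing in $s$ and $|\nabla_{c_f}y|\le\Lambda|\partial_sy|$.

Fix $c^0\in\bar\Omega_f$ and $s_0\in[1-\eta/2,1+\eta/2]$. Integrating along segments gives

$$y\big(s_0+\Lambda|c_f-c^0|,\,c_f\big)\le y(s_0,c^0)\le y\big(s_0-\Lambda|c_f-c^0|,\,c_f\big).$$

So the equation $y(s,c_f)=y(s_0,c^0)$ has a unique root $s(c_f)$, which lies within $\eta/2$ of $s_0$. The root is $\Lambda$-Lipschitz in $c_f$, because $y$ is strictly monotone along any segment steeper than $\Lambda$.

The mean of the root is continuous and strictly increasing in $s_0$. It is at most one at $s_0=1-\eta/2$ and at least one at $s_0=1+\eta/2$. Hence exactly one $\omega_f\in\mathcal K_f$ makes $y(\omega_f(c_f),c_f)$ constant.

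Doing this for every $f$ defines a self-map of $\prod_f\mathcal K_f$. Its graph is closed, so it is continuous. Schauder's theorem gives a fixed point, which satisfies (3).

*Step 2: incentive compatibility.* Let firm $f$ have cost $c_f$. For each $c_{-f}$, the truthful outcome maximizes

$$\omega_f(c_f)\Pi_f(x,c_f)+\sum_{g\ne f}\omega_g(c_g)\Pi_g(x,c_g)+\alpha V(x)$$

over all $x$. In particular it does at least as well as the outcome of any false report. By (3), the last two terms have the same expectation under every report. Since $\omega_f(c_f)>0$, truthful reporting maximizes expected profit.

*Step 3: the bounds.* By (1), $\operatorname{Var}\omega_f\le\Lambda^2\mathcal P$. We have $\nabla_xW(\hat x)=\sum_f(1-\omega_f)\nabla_x\Pi_f$, and strong concavity bounds the loss at $\hat x$ by $|\nabla_xW(\hat x)|^2/(2m_0)$. This gives the bound on $\hat L$.

Now take any Bayesian incentive compatible mechanism with finite loss and allocation $x$. Let $h_f(c_f)$ be firm $f$'s interim profit under it minus its interim profit under $\hat x$, and let $D_f=\mathbb E|x_f-\hat x_f|^2$. The envelope theorem gives $\mathbb E|\nabla h_f|^2\le D_f$.

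Since $W=\Phi_\omega+\sum_f(1-\omega_f)\Pi_f$ and $\hat x$ maximizes $\Phi_\omega$,

$$\mathbb E[W(x)-W(\hat x)]\le\sum_f\Big(\mathbb E[(1-\omega_f)h_f]-\frac{m_0}2D_f\Big).$$

Because $\mathbb E\omega_f=1$, Cauchy–Schwarz and (1) give $\mathbb E[(1-\omega_f)h_f]\le\Lambda\mathcal P\sqrt{D_f}$. Each term of the sum is therefore at most $\Lambda^2\mathcal P^2/(2m_0)$. ∎

## References

Amador, M. and Bagwell, K. (2022). Regulating a monopolist with uncertain costs without transfers. *Theoretical Economics*, 17.

Armstrong, M. and Sappington, D. (2007). Recent developments in the theory of regulation. *Handbook of Industrial Organization*, vol. 3.

Armstrong, M. and Vickers, J. (2000). Multiproduct price regulation under asymmetric information. *Journal of Industrial Economics*, 48.

Armstrong, M. and Vickers, J. (2018). Multiproduct pricing made simple. *Journal of Political Economy*, 126.

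Bakry, D., Gentil, I. and Ledoux, M. (2014). *Analysis and Geometry of Markov Diffusion Operators*. Springer.

Balseiro, S., Gurkan, H. and Sun, P. (2019). Multiagent mechanism design without money. *Operations Research*, 67.

Baron, D. and Myerson, R. (1982). Regulating a monopolist with unknown costs. *Econometrica*, 50.

Blanchard, M. and Jaillet, P. (2024). Near-optimal mechanisms for resource allocation without monetary transfers. arXiv:2408.10066.

Bloch, F. and Quérou, N. (2013). Pricing in social networks. *Games and Economic Behavior*, 80.

Bobkov, S. (1999). Isoperimetric and analytic inequalities for log-concave probability measures. *Annals of Probability*, 27.

Candogan, O., Bimpikis, K. and Ozdaglar, A. (2012). Optimal pricing in networks with externalities. *Operations Research*, 60.

Chen, Y.-J., Zenou, Y. and Zhou, J. (2018). Competitive pricing strategies in social networks. *RAND Journal of Economics*, 49.

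d'Aspremont, C. and Gérard-Varet, L.-A. (1979). Incentives and incomplete information. *Journal of Public Economics*, 11.

Efron, B. and Stein, C. (1981). The jackknife estimate of variance. *Annals of Statistics*, 9.

Frankel, A. (2016). Delegating multiple decisions. *American Economic Journal: Microeconomics*, 8.

Frick, M., Iijima, R. and Ishii, Y. (2024). Multidimensional screening with precise seller information. arXiv:2411.06312.

Galeotti, A., Golub, B., Goyal, S., Talamàs, E. and Tamuz, O. (2024). Robust market interventions. arXiv:2411.03026.

Guo, Y. and Shmaya, E. (2025). Robust monopoly regulation. *American Economic Review*, 115.

Jackson, M. and Sonnenschein, H. (2007). Overcoming incentive constraints by linking decisions. *Econometrica*, 75.

Kannan, R., Lovász, L. and Simonovits, M. (1995). Isoperimetric problems for convex bodies and a localization lemma. *Discrete and Computational Geometry*, 13.

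Kleiner, A. (2026). Optimal delegation in a multidimensional world. arXiv:2208.11835, version of September 2026.

Li, C. and Zhou, J. (2026). Price regulation and network spillovers. arXiv:2508.17301, version of January 2026.

Myerson, R. (1984). Cooperative games with incomplete information. *International Journal of Game Theory*, 13.

Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. *Journal of Mathematical Economics*, 16.

Vogelsang, I. and Finsinger, J. (1979). A regulatory adjustment process for optimal pricing by multiproduct monopoly firms. *Bell Journal of Economics*, 10.
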